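\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\dist}{dist}

\title[Infinitely many solutions at the lower critical exponent]
{Bound states of nonlinear Choquard equations:\\
infinitely many solutions at the lower critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the lower critical Choquard equation
\[
 -\Delta u+Vu=\bigl(I_\alpha*|u|^{\frac\alpha N+1}\bigr)|u|^{\frac\alpha N-1}u
 \quad\text{in }\R^N,
\]
with $N\ge3$ and any $\alpha\in(0,N)$. Moroz and Van Schaftingen obtained a
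groundstate when $|x|^2(1-V(x))$ exceeds $\mu_*=\frac{N^2(N-2)}{4(N+1)}$ at
infinity. We prove that if $V$ is radial and this quantity is also bounded,
then the equation has infinitely many solutions, with unbounded action and
with every sufficiently large number of nodes. Their amplitudes accumulate at
zero. We also show that $\mu_*$ is the exact threshold for this phenomenon:
below it there are no small solutions, whatever their symmetry, sign or action.
The solutions are towers of Hardy--Littlewood--Sobolev bubbles, the widest of
which carries a large cluster of Allen--Cahn transition layers.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and results}

The subject of this paper is the Choquard equation
\begin{equation}\tag{$\mathcal P$}\label{P}
 -\Delta u+Vu=\bigl(I_\alpha*|u|^p\bigr)|u|^{p-2}u\quad\text{in }\R^N.
\end{equation}
Here $N\ge3$, $u$ is real, $V\in L^\infty(\R^N)$, and
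$I_\alpha(x)=C_{N,\alpha}|x|^{\alpha-N}$ is the Riesz kernel of order
$\alpha\in(0,N)$. The case $N=3$, $\alpha=p=2$ describes Pekar's polaron and
self-gravitating quantum matter. Its variational study began with Lieb
\cite{Lieb77} and Lions \cite{Lions}; the later theory is surveyed in
\cite{Guide}, and \cite{FLZ,XZZ} contain recent uniqueness theorems.

When $V\equiv1$, nontrivial solutions of finite energy exist exactly for
$\frac\alpha N+1<p<\frac{N+\alpha}{N-2}$ \cite{MVS13}. From now on $p$ is the
\emph{lower critical exponent} $\frac\alpha N+1\in(1,2)$, so that \eqref{P} is
\begin{equation}\tag{$\mathcal P_*$}\label{Ps}
 -\Delta u+Vu=\bigl(I_\alpha*|u|^{\frac\alpha N+1}\bigr)|u|^{\frac\alpha N-1}u
 \quad\text{in }\R^N.
\end{equation}
Its solutions in $H^1(\R^N)$ are the critical points of the action
\[
 \mathcal A(u)=\frac12\int_{\R^N}|\nabla u|^2+Vu^2
 -\frac1{2p}\int_{\R^N}\bigl(I_\alpha*|u|^p\bigr)|u|^p .
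\]
If $V\to1$ at infinity, compactness is lost through the spreading of the
optimizers of the Hardy--Littlewood--Sobolev inequality \cite{Lieb83}, the
\emph{bubbles}
\[
 U_\lambda(x)=\lambda^{-N/2}U(x/\lambda),\qquad U(x)=C(1+|x|^2)^{-N/2}.
\]
We fix $C$ by requiring $U=(I_\alpha*U^p)U^{p-1}$. A spreading bubble carries
the action $\mathcal A_\infty=\frac{\alpha}{2(N+\alpha)}\int_{\R^N}U^2$, and
\begin{equation}\label{mustar}
 \int_{\R^N}|\nabla U|^2=\mu_*\int_{\R^N}\frac{U^2}{|x|^2},
 \qquad\text{where }\mu_*=\frac{N^2(N-2)}{4(N+1)}.
\end{equation}
Moroz and Van Schaftingen discovered that a potential can restore solvability.

\begin{theorem}[Groundstate {\cite[theorems 3 and 6]{MVS}}]\label{thMVS}
Assume that $V\in L^\infty(\R^N)$ tends to $1$ at infinity and that
$-\Delta+V$ is positive definite. If
$\liminf_{|x|\to\infty}|x|^2(1-V(x))>\mu_*$, then \eqref{Ps} has a
groundstate, whose action is less than $\mathcal A_\infty$.
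\end{theorem}

The positivity assumption was made explicit by Cassani, Van Schaftingen and
Zhang \cite{CVZ}. For $V=1-\mu/(\nu^2+|x|^2)$ they also found a groundstate
in the indefinite case, under additional restrictions when $N=3$. Other work
restores compactness by adding a second nonlinearity \cite{VSX2,MW} or by a
confining potential \cite{VSX1}.

For the Sobolev critical problem of Brezis and Nirenberg, the existence of a
groundstate was followed by that of infinitely many solutions in dimensions
$N\ge7$ \cite{DS}. Infinitely many solutions are also known for certain upper
critical Choquard equations \cite{GMYZ}. We know of no such result for
\eqref{Ps} with a bounded potential. The compactness arguments of
\cite{MVS,CVZ} stop at the level $\mathcal A_\infty$, and the limiting equation
$u=(I_\alpha*|u|^p)|u|^{p-2}u$ is extremely degenerate: it is solved by every
measurable function such that $|u|=U$.

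Our main result shows that, for radial potentials with an inverse square tail,
the asymptotic condition of theorem~\ref{thMVS} already produces infinitely
many solutions.

\begin{theorem}[Infinitely many solutions]\label{thMain}
Let $N\ge3$ and $\alpha\in(0,N)$. Assume that $V\in L^\infty(\R^N)$ is radial and
\begin{equation}\label{V}
 \mu_*<\liminf_{|x|\to\infty}|x|^2\bigl(1-V(x)\bigr)
 \le\limsup_{|x|\to\infty}|x|^2\bigl(1-V(x)\bigr)<\infty .
\end{equation}
Let $m>1+\frac{N-\alpha}2$ be an integer. Then for every sufficiently large
integer $n$, equation \eqref{Ps} has a radial solution $u_{m,n}\in H^1(\R^N)$
which changes sign exactly $n$ times. As $n\to\infty$,
\[
 \mathcal A(u_{m,n})\to m\mathcal A_\infty,\qquad
 \|u_{m,n}\|_{L^\infty}\to0,\qquad
 \Bigl\||u_{m,n}|-\sum_{j=1}^mU_{\lambda_j}\Bigr\|_{L^2}\to0,
\]
where $\lambda_j\asymp n^{\frac{4(j-1)+N-\alpha}{4(m-1)-N+\alpha}}$. All but
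$o(n)$ of the nodal spheres have radius
$\bigl(\sqrt{\frac{N-1}{N+1}}+o(1)\bigr)\lambda_m$.
\end{theorem}

In particular the critical values of $\mathcal A$ are unbounded, and the number
of radial solutions with exactly $n$ nodes tends to infinity with $n$. The
equation contains no small parameter, and $-\Delta+V$ may be indefinite or have
a kernel.

In \cite{MVS} the constant $\mu_*$ comes from a choice of test functions. Our
second result shows that it is a true threshold of the equation. Note that
$\frac12|x|^2\,x\cdot\nabla V=\mu$ wherever $V=1-\mu/|x|^2$.

\begin{theorem}[Absence of small solutions]\label{thSharp}
Let $N\ge3$ and $\alpha\in(0,N)$. Assume that $V\in C^1(\R^N)$ tends to $1$ at
infinity, that $x\cdot\nabla V$ is bounded and that $0$ is not an eigenvalue of
$-\Delta+V$. If
\begin{equation}\label{Vsub}
 \limsup_{|x|\to\infty}\tfrac12|x|^2\,x\cdot\nabla V(x)<\mu_*,
\end{equation}
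then there exists $\delta>0$ such that every nontrivial solution
$u\in H^1(\R^N)$ of \eqref{Ps} satisfies $\|u\|_{L^\infty}\ge\delta$.
\end{theorem}

Here neither $V$ nor $u$ needs to be radial, and the action of $u$ is not
assumed to be bounded.

As an illustration, take the model equation of \cite{MVS},
\begin{equation}\label{model}
 -\Delta u+\Bigl(1-\frac\mu{1+|x|^2}\Bigr)u
 =\bigl(I_\alpha*|u|^{\frac\alpha N+1}\bigr)|u|^{\frac\alpha N-1}u
 \quad\text{in }\R^N.
\end{equation}
Since $\frac{(N-2)^2}{4|x|^2}+1\ge\frac{N^2}{4(1+|x|^2)}$, Hardy's inequality
shows that the operator on the left is positive definite when $\mu<\mu_*$.
Therefore \emph{\eqref{model} has infinitely many solutions of arbitrarily
small amplitude for every $\mu>\mu_*$, whereas for every $\mu<\mu_*$ its
trivial solution is isolated in $L^\infty$.} Our theorems do not cover
$\mu=\mu_*$, nor do they decide whether \eqref{model} has a groundstate for
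$\frac{(N-2)^2}4\le\mu\le\mu_*$. We also do not know whether
theorem~\ref{thMain} holds for nonradial potentials.

The construction rests on the following observation. Since $p<2$, the quotient
$v=u/U_\lambda$ formally satisfies, for large $\lambda$, the Allen--Cahn
equation $\Delta v=v-|v|^{p-2}v$. A nodal sphere is thus a transition layer,
and its action is of order $\lambda^{-1}$. In a single bubble this outweighs
the gain of order $\lambda^{-2}$ due to the potential. We therefore let the
potential act on the narrowest bubble of a tower and put the layers in the
widest one. Up to positive coefficients, $\mathcal A-m\mathcal A_\infty$ is then
formally
\[
 -\frac1{\lambda_1^2}
 -\sum_{j=1}^{m-1}\Bigl(\frac{\lambda_j}{\lambda_{j+1}}\Bigr)^{\frac{N-\alpha}2}
 +\frac n{\lambda_m}.
\]
If the tower is high enough, this function has a critical point which escapes
to infinity as $n\to\infty$.

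Several tools have a history. Towers were built in logarithmic variables by del
Pino, Dolbeault and Musso \cite{DDM}; see \cite{Towers} for an equation with an
upper critical Hartree term. Clusters of a fixed number of Allen--Cahn layers
appear in \cite{Nakashima,DKWY}. The gluing of solutions on annuli is Nehari's
idea \cite{Nehari}, used for subcritical Choquard equations in \cite{HYY}, and
local Poho\v zaev identities locate the bubbles in \cite{GMYZ}. The difficulty
specific to our problem is to control each one of an unbounded number of
layers, which interact through the Riesz potential. This is done in
section~\ref{secLayers}.

\section{Towers of bubbles for the limiting equation}\label{secTowers}

In sections \ref{secTowers}--\ref{secProof} the assumptions of
theorem~\ref{thMain} are in force; in particular $|V-1|\le C|x|^{-2}$. Functions
are radial, $r=|x|=e^t$, and a prime is the derivative with respect to the
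variable, $r$ or $t$, in which the function is defined. We set
\[
 \beta=\frac{N-\alpha}2,\qquad q=\frac p{2-p}=\frac{N-\beta}\beta>1 .
\]
If $u=r^{-N/2}z(t)$ and $f=|z|^p$, then
\[
 I_\alpha*|u|^p=r^{-\beta}(K*f)(t),\qquad
 K(t)=C\int_{\Sph^{N-1}}(\cosh t-\xi_1)^{-\beta}\dif\xi .
\]
The kernel $K$ is even and integrable, and it is smooth and decreasing on
$(0,\infty)$. Hence $tK'\in L^1(\R)$. There is $K_\infty>0$ such that
$e^{\beta t}K^{(i)}(t)\to(-\beta)^iK_\infty$ as $t\to\infty$, for $i=0,1,2$.
The function $\Psi(t)=r^\beta U^{2-p}=C(\cosh t)^{-\beta}$ solves
$\Psi=K*\Psi^q$.

For $t_1<\dots<t_m$ we write $\Psi_j=\Psi(\cdot-t_j)$ and $W=\sum_j\Psi_j$, and
we call the numbers $t_{j+1}-t_j$ the gaps. Let $X$ be the space of continuous
functions $h$ on $\R$ for which $\|h\|=\sup|h|/W$ is finite.

\begin{lemma}\label{lemK}
The functions $(K*g)/W$ with $|g|\le W^q$ are bounded and have a common modulus
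of continuity, uniformly in $t_1,\dots,t_m$. Consider a sequence of such $g$
and $t_j$, along which either the $t_j$ are fixed or the gaps tend to infinity.
If $g(\cdot+t_j)\to0$ weakly-$*$ in $L^\infty$ for every $j$, then $\|K*g\|\to0$.
\end{lemma}

\begin{proof}
The map $t\mapsto K(t-\cdot)\Psi^q/\Psi(t)$ is continuous from $\R$ to
$L^1(\R)$. Because $q>1$, it converges in $L^1$ to a multiple of
$e^{\pm\beta\,\cdot}\Psi^q$ as $t\to\pm\infty$. It is thus uniformly continuous
with relatively compact range, which proves the lemma for one bubble. In general
we apply this to each of the functions $g\Psi_j^q/\sum_i\Psi_i^q$, and we note
that $\Psi_j/W$ is uniformly Lipschitz.
\end{proof}

Fix an even $\zeta\in C_c^\infty((-1,1);[0,1])$ equal to $1$ near $0$. Let
$Z=\zeta\Psi'$ and $Z_j=Z(\cdot-t_j)$.

\begin{lemma}\label{lemLin}
If the gaps are large enough, then for every $h\in X$ there is a unique
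$(w,\mathbf c)\in X\times\R^m$ such that
\[
 w-K*(qW^{q-1}w)=h+\sum_jc_jZ_j,\qquad\int_\R Z_jw=0\quad(1\le j\le m).
\]
Moreover $\|w\|+|\mathbf c|\le C\|h\|$, with $C$ independent of the $t_j$.
\end{lemma}

\begin{proof}
We first recall that a solution of $w=K*(q\Psi^{q-1}w)$ with $|w|\le\Psi$ is a
multiple of $\Psi'$. Indeed, after stereographic projection $w/\Psi$ is an
eigenfunction, with eigenvalue $1/q$, of the integral operator on $\Sph^N$ with
kernel $C|\xi-\xi'|^{\alpha-N}$ which preserves constants. On spherical harmonics
of degree $l$ this operator has the eigenvalue
$\prod_{i=0}^{l-1}\frac{\beta+i}{N-\beta+i}$ (see \cite{Beckner}). Hence $l=1$
and $w/\Psi$ is a multiple of $\tanh t$.

If the estimate fails, there is a sequence with diverging gaps,
$\|w\|+|\mathbf c|=1$ and $\|h\|\to0$. By lemma~\ref{lemK}, along a subsequence
$c_j\to\hat c$ and $w(\cdot+t_j)\to\hat w$ locally uniformly, with
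$|\hat w|\le\Psi$, $\hat w-K*(q\Psi^{q-1}\hat w)=\hat cZ$ and $\int Z\hat w=0$.
Testing against $\Psi^{q-1}\Psi'$ gives $\hat c=0$, and then $\hat w=0$. As this
holds for every $j$, lemma~\ref{lemK} and the equation give $\|w\|\to0$, a
contradiction. Finally $w\mapsto K*(W^{q-1}w)$ is compact on $X$ by
lemma~\ref{lemK}, and the Fredholm alternative gives existence.
\end{proof}

\section{The equation with a frozen Riesz potential}

We now study radial solutions of the sublinear equation
\begin{equation}\label{frozen}
 -\Delta u+Vu=\phi|u|^{p-2}u,\qquad\phi=\bigl(1+\theta(\log r)\bigr)Y^{2-p}.
\end{equation}
Here $\theta$ is uniformly continuous, $|\theta|\le\frac12$, and either $Y=1$ or
$Y^{2-p}=r^{-\beta}W(\log r)$. In both cases $Y$ is nonincreasing and
$r|Y'|+r^2|Y''|\le CY$. Fix $R_1\ge1$, independent of the $t_j$, such that
$V\ge\frac12$ and $V-\Delta Y/Y\ge\frac12$ for $r\ge R_1$. Let $C_0=3^{1/(2-p)}$.
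The following potential will be used throughout:
\[
 P(v)=\frac{v^2-1}2-\frac{|v|^p-1}p .
\]
It satisfies $P(v)\asymp(|v|-1)^2$ on bounded sets.

\begin{lemma}\label{lemExt}
Let $J=(\rho,\rho')$ with $R_1\le\rho<\rho'\le\infty$, and let $u_0\ge0$. There
is a unique positive solution $u$ of \eqref{frozen} on $J$ such that $u/Y$ is
bounded, $u(\rho)=u_0$, and $u(\rho')=0$ if $\rho'<\infty$. Given a bound on
$u_0/Y(\rho)$, we have
\[
 u+|u'|\le CY,\qquad u(r)\ge c_LY(r)>0\quad\text{if }\dist(r,\partial J)\ge L>0 .
\]
Given also a modulus of continuity for $\theta$, we have uniformly
\begin{equation}\label{far}
 u/\phi^{1/(2-p)}\to1\quad\text{and}\quad u'/Y\to0
 \qquad\text{as }\dist(r,\partial J)\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
For $C\ge C_0$ the function $CY$ is a supersolution. If $L\le1$ and
$[r_0-L,r_0+L]\subset J$, then $\varphi=r^{(1-N)/2}\cos\frac{\pi(r-r_0)}{2L}$
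satisfies $-\Delta\varphi+V\varphi\le C_L\varphi$ on this interval. Small
multiples of $\varphi$, extended by zero, are thus subsolutions. This gives a
positive solution $u\le CY$. The bound on $u'$ follows from the equation, and
from Rolle's theorem when $J$ is short; we only use, and only claim, this bound
when $u_0=0$ or $\rho'-\rho\ge1$. For any positive solution, the maximum
principle gives $\phi u^{p-2}\le C_L$ at a minimum point of $u/\varphi$, whence
the lower bound.

If $\dist(r_n,\partial J_n)\to\infty$, the functions
$u_n(r_n+\cdot)/\phi_n(r_n)^{1/(2-p)}$ subconverge in $C^1_{\rm loc}$ to a
bounded positive solution of $v''=v-v^{p-1}$ on $\R$. Then $(v-1)^2$ is convex
and bounded, so $v=1$. This proves \eqref{far}.

For two positive solutions $u$ and $\tilde u$,
\begin{equation}\label{wronski}
 \bigl(r^{N-1}(u'\tilde u-u\tilde u')\bigr)'
 =r^{N-1}\phi u\tilde u\,(\tilde u^{p-2}-u^{p-2}).
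\end{equation}
If they have the same boundary values, then on a component of $\{u>\tilde u\}$
the Wronskian increases strictly from a nonnegative value. The component can
therefore have no finite right endpoint, and $u/\tilde u>1$ increases on it.
This contradicts \eqref{far}, and uniqueness follows.
\end{proof}

By uniqueness and these bounds, $u$ and its slopes at the endpoints depend
continuously on the data. A slope at a zero is nonzero by Hopf's lemma. If
$u_0=0$ and $\rho'-\rho\to0$, then $u$ and $u'$ tend to zero.

Near the origin $V$ is arbitrary, and we use shooting. For $s\ne0$ let $w_s$ be
the radial solution of \eqref{frozen} with $\phi=1$ and $w_s(0)=s$. The function
$E=\frac12w_s'^2+\frac12w_s^2+\frac1p|w_s|^p$ satisfies
$-C(1+\frac1r)E\le E'\le CE$, so $w_s$ is global and its zeros are simple. For
any bounded $\phi$, the initial value problem at a simple zero $\rho$ has a
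unique local solution by Gronwall's lemma, since $|r-\rho|^{p-2}$ is integrable.
Hence $w_s$ is unique and continuous in $s$. On a bounded interval, solutions
with $\phi$ uniformly close to $1$ are $C^1$ close to $w_s$ by compactness.
They too have simple zeros, are unique, and depend continuously on the data.

\begin{lemma}\label{lemInt}
There are $R>R_1$, $0<s_-<s_+$ and a sign $\iota=\pm1$ such that
$w_{\iota s}(R)>0$ for $s\in[s_-,s_+]$ and
\[
 w_{\iota s_-}'(R)<\tilde w_{s_-}'(R),\qquad
 w_{\iota s_+}'(R)>\tilde w_{s_+}'(R).
\]
Here $\tilde w_s$ is the solution on $(R,\infty)$ given by lemma~\ref{lemExt}
for $\phi=1$ and $u_0=w_{\iota s}(R)$.
\end{lemma}

\begin{proof}
If $|w_s|>C_0$ and $w_sw_s'>0$ at some $r>R_1$, then $|w_s|$ increases to
infinity from there on. Hence the bound
\begin{equation}\label{noescape}
 |w_s|\le\max\bigl\{C_0,\max_{[0,R_1]}|w_s|\bigr\}
\end{equation}
holds up to any zero of $w_s$, and everywhere if $w_s$ is bounded.

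Suppose that every $w_s$ is bounded. As $s\to\infty$, the functions $w_s/s$ are
then uniformly bounded and converge locally to a solution of
$-\Delta\varphi+V\varphi=0$ with $\varphi(0)=1$. Being bounded, $\varphi$ decays
exponentially. Testing the equation of $w_s$ against $\varphi$ gives
$\int_{\R^N}|w_s|^{p-2}w_s\varphi=0$, and in the limit
$\int_{\R^N}|\varphi|^p=0$, which is absurd. So $w_{s_+}$ is unbounded for some
$s_+>0$.

Let $n(s)\le\infty$ be the number of zeros of $w_s$. It is lower semicontinuous,
$n(s_+)<\infty$, and $n(s)\to\infty$ as $s\to0$ by Sturm's theorem, because
$p<2$. Let $s_1=\sup\{s\in(0,s_+):n(s)>n(s_+)\}$. Then $n\le n(s_+)$ on
$[s_1,s_+]$.

We claim that the last zero $\rho$ of $w=w_s$ is bounded for $s\in[s_1,s_+]$.
Suppose that $\rho$ is large. Let $\rho'>\rho$ be the first point where $|w|=1$,
or $\rho'=\infty$ if there is none. The function $T=\frac12w'^2-P(w)$ satisfies
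$T(\rho')\ge0$, by \eqref{far} if $\rho'=\infty$. By \eqref{noescape}, on
$(\rho/2,\rho')$,
\[
 T'=-\frac{N-1}rw'^2+(V-1)ww'\le-\frac{w'^2}r+\frac C{r^3}.
\]
Thus $T\ge-C\rho^{-2}$, so that $|w'|\ge c$ after $\rho$ until $|w|=\frac12$.
Therefore $\int_\rho^{\rho'}w'^2/r\ge c/\rho$, and then $T\ge c/(2\rho)$ on
$[\rho/2,\rho]$. This gives $|w(\rho/2)|\ge c'\sqrt\rho$, in contradiction with
\eqref{noescape}.

Take $R>R_1$ beyond all these zeros, and $\iota$ such that $w_{\iota s}(R)>0$ on
$[s_1,s_+]$. Take $s_-<s_1$ close to $s_1$ with $n(s_-)>n(s_+)$. Then
$w_{\iota s_-}$ vanishes somewhere in $(R,\infty)$, while $w_{\iota s_+}$ is
positive and unbounded there. By \eqref{wronski}, two solutions with the same
positive value at $R$ stay ordered like their slopes at $R$ as long as they are
positive. The conclusion follows.
\end{proof}

\section{A solution of a constrained problem}

Let $k$ be a large integer; limits now refer to $k\to\infty$. We put
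\[
 \nu=\frac{m-1}\beta-1>0,\qquad\eps=k^{-1/(\nu+1/2)},\qquad\lambda=k/\eps .
\]
With $\lambda_j=e^{t_j}$, and a constant $B=B(N,\alpha)>0$ specified in
section~\ref{secProof}, let
\begin{gather*}
 \eps_j=(\lambda_j/\lambda_{j+1})^\beta\quad(j<m),\qquad\eps_m=Bk/\lambda_m,\\
 \ell_1=t_1+\tfrac12\log\eps,\qquad
 \ell_j=\log(\eps_j/\eps_{j-1})\quad(2\le j\le m).
\end{gather*}
Since $\log\eps_m=\log(Bk)-t_1+\beta^{-1}\sum_{j<m}\log\eps_j$ and $\nu\ne0$,
the vector $\ell=(\ell_1,\dots,\ell_m)$ determines the $t_j$ affinely. We let
it vary in
\[
 \mathcal Q=[\ell_-,\Lambda]\times[-1,1]^{m-1}.
\]
The constant $\Lambda$, and $\ell_-\in[-2\Lambda,-\Lambda]$ which may depend on
$k$, are chosen in section~\ref{secProof}. On $\mathcal Q$,
\begin{equation}\label{eps1}
 \eps_1\asymp\eps\,e^{\ell_1/\nu}
\end{equation}
with constants independent of $\Lambda$. With constants depending on $\Lambda$,
we have $\eps_j\asymp\eps$, $\lambda_j\asymp\eps^{-1/2-(j-1)/\beta}$ and
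$\lambda_m\asymp\lambda$.

The nodes will be confined between the two walls $a=\eps^\kappa\lambda$ and
$b=\eps^{-\kappa}\lambda$, where $\kappa=\min\{\frac12,\frac1{4\beta}\}$. Then
\begin{equation}\label{walls}
 k/a\to0,\qquad a/\sqrt{\lambda_{m-1}\lambda_m}\to\infty .
\end{equation}
From now on $Y^{2-p}=r^{-\beta}W(\log r)$.

\begin{proposition}\label{propFix}
For large $k$ there are $\ell\in\mathcal Q$, radii $a\le r_1<\dots<r_k\le b$,
$\psi\in X$, $\mathbf c\in\R^m$ and a continuous function $u=r^{-N/2}z$ with the
following properties, where $f=|z|^p$.
\begin{itemize}
\item[(i)] Off the spheres $r=r_j$, the function $u$ solves \eqref{frozen} with
$\phi=r^{-\beta}\psi$, the modulus of continuity of $\theta$ being independent
of $k$, and $|u|+|u'|\le CY$. It vanishes at the $r_j$ and is positive elsewhere
on $[R,\infty)$. It has $n_0$ zeros in $[0,R]$, all simple, with $n_0$
independent of $k$.
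\item[(ii)] $\psi=K*f+\sum_jc_jZ_j$ and $\|\psi-W\|+|\mathbf c|\to0$. Moreover
$f\le CW^q$, and $f(\cdot+t_j)\to\Psi^q$ locally in measure.
\item[(iii)] The numbers $F_j=u'(r_j+)^2-u'(r_j-)^2$ vanish, except that
possibly $F_1<0$ if $r_1=a$, and $F_k>0$ if $r_k=b$.
\item[(iv)] Each $c_j$ vanishes, except that possibly $c_j>0$ if $\ell_j$ is at
the lower end of its interval, and $c_j<0$ if it is at the upper end.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\Theta$ be the set of functions $\theta:\R\to[-\delta,\delta]$ with a
modulus of continuity $\varpi$ to be chosen, under locally uniform convergence.
Let $\mathcal R=\{\mathbf r\in\R^k:a\le r_1\le\dots\le r_k\le b\}$. The set
$\mathcal C=\Theta\times\mathcal Q\times\mathcal R\times[s_-,s_+]$ is convex and
compact.

Given $(\theta,\ell,\mathbf r,s)\in\mathcal C$, put $\psi=(1+\theta)W$. On
$[0,R]$ let $u$ solve \eqref{frozen} with $u(0)=\iota sY(0)$. Since
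$Y/Y(0)\to1$ locally uniformly, $u/Y(0)$ is $C^1$ close to $w_{\iota s}$ for
small $\delta$ and large $k$. In particular $u(R)>0$, and the number of zeros in
$[0,R]$ is constant. Extend $u$ by lemma~\ref{lemExt} to those of the intervals
$(R,r_1),(r_1,r_2),\dots,(r_k,\infty)$ which are nonempty, with zero values at
the $r_j$. Define $F_j$ from the slopes on the two intervals adjacent to $r_j$
in this list, an empty interval having zero slopes. Let
$F=(F_1,\dots,F_k)$ and $F_0=u'(R-)-u'(R+)$.

We have $|u|+|u'|\le CY$, hence $f\le CW^q$, with $C$ independent of $\varpi$.
Let $(w,\mathbf c)$ be given by lemma~\ref{lemLin} for
\[
 h=K*\Bigl(f-\sum_j\Psi_j^q-qW^q\theta\Bigr).
\]
Then $w=K*g+\sum c_jZ_j$ with $|g|\le CW^q$ and $|\mathbf c|\le C$. By
lemma~\ref{lemK} we can fix $\varpi$, independently of $k$ and $\delta$, so that
it is a modulus of continuity for $w/W$.

By \eqref{walls}, for each $L$ the points within distance $L$ of the $r_j$ form
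a set whose measure in the variable $t$ tends to zero. By \eqref{far},
$(f-\psi^q)(\cdot+t_j)\to0$ locally in measure, uniformly on $\mathcal C$. The
same holds for $W^q-\sum\Psi_j^q$, and
$|\psi^q-W^q-qW^q\theta|\le C\delta^2W^q$. Lemmas \ref{lemK} and \ref{lemLin} give
\[
 \|w\|+|\mathbf c|\le C\delta^2+o(1).
\]
This is at most $\delta$ if $\delta=\delta_k$ tends to zero slowly enough.
Denoting by $\Pi$ the Euclidean projection onto the relevant convex set, we
obtain a map of $\mathcal C$ into itself,
\[
 (\theta,\ell,\mathbf r,s)\mapsto
 \bigl(w/W,\ \Pi(\ell-\mathbf c),\ \Pi(\mathbf r+F),\ \Pi(s-F_0)\bigr).
\]
It is continuous, by the continuous dependence noted in the previous section
and by lemma~\ref{lemK}. The Schauder--Tychonoff theorem provides a fixed point,
which satisfies (ii) and (iv).

If $s=s_\pm$ along a subsequence, then $u/Y(0)$ converges to $w_{\iota s_\pm}$ in
$C^1([0,R])$ and to $\tilde w_{s_\pm}$ in $C^1_{\rm loc}([R,\infty))$.
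Lemma~\ref{lemInt} gives $\pm F_0>0$, which is incompatible with $s=\Pi(s-F_0)$.
Hence $F_0=0$.

Finally $F\cdot(\mathbf r'-\mathbf r)\le0$ for every $\mathbf r'\in\mathcal R$.
If $r_i=\dots=r_j$ were a maximal group of equal radii with $i<j$, then
$F_i<0<F_j$. Since we can either decrease $r_i$ or increase $r_j$ within
$\mathcal R$, this is impossible. So the radii are distinct, and (i) and (iii)
follow.
\end{proof}

\section{Transition layers and the location of the nodes}\label{secLayers}

We show that the nodes of proposition~\ref{propFix} do not touch the walls. As
$\psi$ is only controlled in the uniform norm, we first split it into a regular
part and a part of short range.

\begin{lemma}\label{lemSplit}
There are $\bar\psi\in C^2(\R)$ and even kernels $K_k\ge0$ supported in $[-1,1]$
such that
\[
 \psi-\bar\psi=K_k*(f-\bar\psi^q),\qquad
 \sum_{i=0}^2\|(\bar\psi-W)^{(i)}\|\to0,\qquad\int_\R K_k+|tK_k'|\to0 .
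\]
\end{lemma}

\begin{proof}
Let $K^\eta=\zeta(\cdot/\eta)K$, so that
$\int K^\eta+|t(K^\eta)'|\to0$ as $\eta\to0$. With this kernel, the required
identity for $\bar\psi=W+w$ reads $w=K^\eta*((W+w)^q-W^q)+h$, where
\[
 h=(K-K^\eta)*(f-W^q)+K*\Bigl(W^q-\sum_j\Psi_j^q\Bigr)+\sum_jc_jZ_j .
\]
For fixed $\eta$, lemma~\ref{lemK} gives $\sum_{i\le2}\|h^{(i)}\|\to0$. Indeed,
in the first term we differentiate the kernel, using
$|(K-K^\eta)^{(i)}|\le C_\eta K$, and in the second we differentiate the other
factor. For small $\eta$ the equation for $w$ is a contraction in the ball
$\sum_{i\le2}\|w^{(i)}\|\le\frac12$, and its solution is at most twice as large
as $h$ in this norm. It remains to let $\eta=\eta_k$ tend to zero slowly.
\end{proof}

We put $\bar z=\bar\psi^{1/(2-p)}$ and define functions of $r$ by
\[
 \bar u=r^{-N/2}\bar z,\qquad v=|u|/\bar u,\qquad
 \omega=r^{N-1}\bar u^2,\qquad y=-r\omega'/\omega .
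\]
On $(R,\infty)$ the functions $v$, $v'$, $y$ and $ry'$ are uniformly bounded,
and $v$ is also bounded on $(0,R]$. By \eqref{walls}, uniformly on $[a,b]$,
\begin{equation}\label{y}
 \omega=(1+o(1))\,r^{N-1}U_{\lambda_m}^2,\qquad y=1+N\tanh(t-t_m)+o(1).
\end{equation}
On $(R,\infty)$, off the nodes, $v$ solves the Allen--Cahn equation
\begin{equation}\label{AC}
 v''-\frac yrv'=P'(v)-\vartheta v^{p-1}-\varrho v,
\end{equation}
where $\varrho=1-V+\Delta\bar u/\bar u=O(r^{-2})$ and
\[
 \vartheta=\frac\psi{\bar\psi}-1=\frac{K_k*d}{\bar\psi},\qquad
 d=\bar\psi^q(v^p-1).
\]
In particular $\vartheta\to0$ uniformly, and $|\vartheta|\le CK_k*|v-1|$, the
convolution being taken in $t$. The function $T=\frac12v'^2-P(v)$ satisfies, in
the sense of distributions on $(R,\infty)$,
\begin{equation}\label{T}
 T'=\frac yrv'^2-\frac1p\vartheta(v^p)'-\varrho vv'
 +\sum_j\frac{F_j}{2\bar u(r_j)^2}\delta_{r_j}.
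\end{equation}

The term containing $\vartheta$ enjoys a cancellation because $K_k$ is even. Let
$\xi$ be a compactly supported function of bounded variation, and regard
$\tilde\xi=\xi\bar\psi^{-q-1}$ as a function of $t$. Integrating by parts and
symmetrizing, first with the truncated kernels $\min\{K_k,n\}$, we find
\begin{equation}\label{comm}
\begin{split}
 \int\xi\vartheta(v^p)'\dif r
 ={}&-\int d\,(K_k*d)\Bigl(\dif\tilde\xi
   +q\tilde\xi\frac{\bar\psi'}{\bar\psi}\dif t\Bigr)\\
 &-\frac12\iint\bigl(\tilde\xi(t)-\tilde\xi(\tau)\bigr)K_k'(t-\tau)
   d(t)d(\tau)\dif t\dif\tau .
\end{split}
\end{equation}
The right-hand side contains no derivative of $v$. To estimate it we use that
$|d|\le C\bar\psi^q|v-1|$, that $\bar\psi^{q-1}\le C$, and that
$|\bar\psi'|\le C\bar\psi$.

We call $g$ an \emph{$M$-weight} if it is positive, Lipschitz and integrable on
$[R,\infty)$ and $r|g'|\le Mg$. In the rest of this section, integrals are
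taken over $(R,\infty)$ with respect to $r$. Let $\sigma=2\int_0^1\sqrt{2P(v)}\dif v$.

\begin{lemma}\label{lemLayers}
For all $M,\eta>0$ there is $C$ such that, for large $k$ and every $M$-weight $g$,
\[
 \Bigl|\int gv'^2-\sigma\sum_jg(r_j)\Bigr|+\int g|T|
 \le\eta\sum_jg(r_j)+C\int\frac g{r^4}.
\]
\end{lemma}

\begin{proof}
We first show that $T\to0$ uniformly on $[a/2,2b]\setminus\{a,b\}$. Let $\rho$
be a point of this set. Since $k/a\to0$, the same component contains a point
$\rho'$ with $\rho'/\rho\to1$ whose distance to the nodes tends to infinity. By
\eqref{far}, $T(\rho')\to0$. We integrate \eqref{T} between $\rho$ and $\rho'$.
There is no Dirac mass, by proposition~\ref{propFix}(iii). The first and third
terms contribute $o(1)$. By \eqref{comm}, with $\xi$ the indicator function of
the interval, the second one contributes at most $C\int_\R K_k+|tK_k'|=o(1)$.
So $T(\rho)\to0$.

Together with \eqref{AC}, this shows that the functions
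$\rho\mapsto v(r_j\pm\rho)$ converge in $C^1_{\rm loc}([0,\infty))$, uniformly in
$j$, to the increasing solution of $v_*'=\sqrt{2P(v_*)}$ with $v_*(0)=0$. In
particular $\min_j(r_{j+1}-r_j)\to\infty$. Note that $v_*\to1$ exponentially
and $2\int_0^\infty v_*'^2=\sigma$.

It remains to estimate the contribution of the set where
$D(r)=\dist(r,\{R,r_1,\dots,r_k\})$ is large. Let $e=v'^2+(v-1)^2$ and
$\chi=\min\{1,(D-1)_+/L\}$. On the support of $\chi$ we have $v\ge c$ by
lemma~\ref{lemExt}, so that $(v-1)P'(v)\ge c(v-1)^2$. Young's convolution
inequality gives $\int g\vartheta^2\le o(1)(\int ge+g(R))$, and
$g(R)\le C_M\int gr^{-4}$. Testing \eqref{AC} against $g\chi^2(v-1)$ and using
that $e$ is bounded, we obtain
\[
\begin{split}
 \int_{D\ge L+1}ge
 &\le\int\Bigl(\frac CL+\frac{C_M}r+o(1)\Bigr)ge
   +C\int\frac{g\sqrt e}{r^2}+C_M\int\frac g{r^4}\\
 &\le\Bigl(\frac{C'}L+o(1)\Bigr)\int ge+C_{L,M}\int\frac g{r^4}.
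\end{split}
\]
On the other hand, the convergence to $v_*$ gives, for fixed $L$ and large $k$,
\[
 \int_{D\le L+1}ge\le C''\sum_jg(r_j)+C_{L,M}\int\frac g{r^4}.
\]
The constants $C'$ and $C''$ do not depend on $L$. For large $L$, the set
$\{D\ge L+1\}$ therefore contributes at most
$\frac\eta2\sum g(r_j)+C\int gr^{-4}$. On the intervals $|r-r_j|\le L+1$ we use
the convergence to $v_*$ and the fact that $g/g(r_j)\to1$.
\end{proof}

The function $r^{N-1}U^2$ attains its maximum $\omega_*$ at
$\rho_*=\sqrt{(N-1)/(N+1)}$.

\begin{lemma}\label{lemNodes}
For large $k$ we have $a<r_1$ and $r_k<b$, so that all the $F_j$ vanish. All but
$o(k)$ of the nodes satisfy $r_j=(\rho_*+o(1))\lambda_m$, and
\[
 \sum_j\omega(r_j)=(\omega_*+o(1))\,k/\lambda_m .
\]
\end{lemma}

\begin{proof}
Let $g$ be an $M$-weight. We test \eqref{T} against $\xi=ryg\min\{1,r-R\}$; since
$g$ is integrable, a cut-off at infinity can be removed. By \eqref{y},
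$y(a)<0<y(b)$, so the Dirac masses contribute a nonnegative amount. As
$|\xi|/r+|\xi'|\le C_Mg$, the identity \eqref{comm} yields
\[
 \int gy^2v'^2\le C_M\int g|T|+o(1)\int g(v-1)^2+C\int\frac{g|v'|}r+C_Mg(R).
\]
We use $(v-1)^2\le C(v'^2+|T|)$ and Young's inequality, and we apply
lemma~\ref{lemLayers} to the weights $g$ and $(1+y^2)g$. For every $\eta>0$ and
large $k$, this gives
\begin{equation}\label{virial}
 \sum_jg(r_j)y(r_j)^2\le\eta\sum_jg(r_j)+C_{\eta,M}\int\frac g{r^2}.
\end{equation}

Now take $g=\max\{r/\lambda,\lambda/r\}^M$ on $[a,b]$, so that
$g(a)=g(b)=\eps^{-\kappa M}$. Extend it by $g(a)(r/a)^2$ for $r<a$ and by
$g(a)(b/r)^2$ for $r>b$. This is an $(M+2)$-weight, and
$\int gr^{-2}\le2g(a)/a$.

First choose $M$ so large that $k=o(g(a))$. By \eqref{y}, we have $g(r_j)\le C$
whenever $|y(r_j)|\le\frac12$. Thus \eqref{virial} with $\eta=\frac18$ gives
\[
 \sum_{|y(r_j)|>1/2}g(r_j)\le Ck+Cg(a)/a=o(g(a)).
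\]
Since $|y|>\frac12$ at $a$ and at $b$, there is no node at either wall.

Next choose $M=0$. Then \eqref{virial} gives $\sum_jy(r_j)^2=o(k)$. The
increasing function $1+N\tanh(t-t_m)$ vanishes at $r=\rho_*\lambda_m$, and the
remaining assertions follow from \eqref{y}.
\end{proof}

\section{Balance of the scales: proof of theorem \ref{thMain}}\label{secProof}

We change the sign of $u$ on every second component of
$[R,\infty)\setminus\{r_1,\dots,r_k\}$, starting with $(r_1,r_2)$. By
lemma~\ref{lemNodes} the new function, still denoted by $u=r^{-N/2}z$, solves
\eqref{frozen} in $\R^N$. It changes sign exactly $k+n_0$ times, and it belongs
to $H^1(\R^N)$ because $Y=O(r^{-N})$. It solves \eqref{Ps} as soon as
$\mathbf c=0$. Let
\begin{gather*}
 A=\beta K_\infty\Bigl(\int_\R e^{\beta t}\Psi^q\dif t\Bigr)^2,\qquad
 B=\frac{p\sigma\omega_*}A,\\
 H(t)=\frac1{|\Sph^{N-1}|}\int_{\R^N}|\nabla U_{e^t}|^2+(V-1)U_{e^t}^2 .
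\end{gather*}

\begin{lemma}\label{lemMult}
For large $k$ there are $\gamma_1,\dots,\gamma_m>0$ such that
\[
 \gamma_1c_1=A\eps_1-\frac p2H'(t_1)+o(\eps),\qquad
 \gamma_jc_j=A(\eps_j-\eps_{j-1})+o(\eps)\quad(2\le j\le m).
\]
\end{lemma}

\begin{proof}
With $\Gamma=N(N-4)/4$, the function $z$ solves
\[
 -(e^{-2t}z')'+\Gamma e^{-2t}z+Vz=\psi|z|^{p-2}z .
\]
For $1\le i<m$ let $\bar t_i=(t_i+t_{i+1})/2$ and $\Xi_i=\Xi(\cdot-\bar t_i)$,
where $\Xi$ is smooth and nonincreasing, equal to $1$ on $(-\infty,-1]$ and to
$0$ on $[1,\infty)$. Let $\Xi_0=0$, $\Xi_m=1$ and $\chi_j=\Xi_j-\Xi_{j-1}$. We
multiply the equation by $p\chi_jz'$, integrate over $\R$ and insert
proposition~\ref{propFix}(ii). This gives the local Poho\v zaev identity
\begin{equation}\label{poho}
 \gamma_jc_j=pD_j+G_j-G_{j-1}+E_j,
\end{equation}
where
\begin{align*}
 \gamma_j&=-\int Z_j'f\ \longrightarrow\ q\int Z\Psi^{q-1}\Psi'>0,\\
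 D_j&=\int\chi_j\bigl(e^{-2t}(z'^2+\Gamma z^2)+(V-1)zz'\bigr),\\
 E_j&=\int\chi_j'\Bigl(\frac p2e^{-2t}(z'^2-\Gamma z^2)-\frac p2z^2+\psi f\Bigr),\\
 G_i&=\iint_{t<\tau}\bigl(\Xi_i(t)-\Xi_i(\tau)\bigr)|K'(\tau-t)|f(t)f(\tau)
   \dif t\dif\tau .
\end{align*}

Clearly $G_0=G_m=0$. Let $1\le i<m$. Within a bounded distance of $\bar t_i$ we
have $W\le C\eps^{1/2}$, so the region $\tau-t\le1$ contributes $O(\eps^q)$ to
$G_i$. In the remaining region, the integrand vanishes unless $t<\bar t_i+1$ and
$\tau>\bar t_i-1$, and it is at most
\[
 Ce^{-\beta(\tau-t)}\sum_{l\le i<l'}\Psi_l(t)^q\,\Psi_{l'}(\tau)^q .
\]
The terms with $(l,l')\ne(i,i+1)$ have integral $O(\eps^2)$. After translating
$t$ by $t_i$ and $\tau$ by $t_{i+1}$, dominated convergence gives
$G_i=A\eps_i+o(\eps)$.

Since $N\ge3$, we have $\bar z^2\le C(r/\lambda_1)^3$, and thus
$\int_R^\infty\omega r^{-4}\dif r\le C\lambda_1^{-3}=o(\eps)$. We apply
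lemma~\ref{lemLayers} to $\omega$ and to $(1+\chi)\omega$, where $\chi$ is a
cut-off equal to $1$ on $[R,a/2]$ and to $0$ on $[a,\infty)$. With
lemma~\ref{lemNodes}, we get
\begin{equation}\label{energy}
 \int_R^\infty\omega v'^2\dif r=\frac{A\eps_m}p+o(\eps),\qquad
 \int_R^{a/2}\omega\bigl(v'^2+(v-1)^2\bigr)\dif r=o(\eps).
\end{equation}
For $r>R$ we have $|z|=\bar zv$ and $|z|'=\bar z'v+\bar zrv'$, where
$|\bar z'|\le C\bar z$ and
\[
 e^{-2t}(\bar zrv')^2\dif t=\omega v'^2\dif r .
\]
Moreover $\int_{\bar t_1-1}^\infty e^{-2t}\bar z^2\dif t\le
C/(\lambda_1\lambda_2)=o(\eps)$ and $|V-1|\le Ce^{-2t}$. By \eqref{walls}, the
supports of the $\chi_j'$ lie in $\{R<r<a/2\}$. On them
$z^2+\psi f\le C\eps^{(q+1)/2}=o(\eps)$. Hence \eqref{energy} and the
Cauchy--Schwarz inequality give
\[
 E_j=o(\eps)\quad(1\le j\le m),\qquad D_j=o(\eps)\quad(1<j<m),\qquad
 pD_m=A\eps_m+o(\eps).
\]

Finally let $z_1=\Psi_1^{1/(2-p)}=r^{N/2}U_{\lambda_1}$, so that
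$\int e^{-2t}(z_1^2+z_1'^2)\asymp\eps$. Then
\[
 \int_{-\infty}^{\bar t_1+1}e^{-2t}\bigl((|z|-z_1)^2+(|z|'-z_1')^2\bigr)\dif t
 =o(\eps).
\]
Indeed, the region $r<R$ contributes $O(\lambda_1^{-N})$. In the remaining region
we replace $|z|$ by $\bar z$ using \eqref{energy}, and then $\bar z$ by $z_1$
using lemma~\ref{lemSplit} and dominated convergence. Since
$H(t_1)=\int e^{-2t}(z_1'^2+\Gamma z_1^2)+(V-1)z_1^2$, it follows that
$D_1=-\frac12H'(t_1)+o(\eps)$. We conclude by \eqref{poho}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thMain}]
The bound $|V-1|\le Cr^{-2}$ gives $|H(t)|+|H'(t)|\le Ce^{-2t}$. By
\eqref{mustar}, \eqref{V} and Fatou's lemma,
$\limsup_{t\to\infty}e^{2t}H(t)<0$. Hence there are $L,c>0$ such that
$H(t+L)-H(t)\ge cLe^{-2t}$ for all large $t$. Every interval of length $L$ far
enough to the right thus contains a point $t$ where $H'(t)\ge ce^{-2t}$. For
$\Lambda\ge L$ and large $k$, we choose $\ell_-\in[-\Lambda-L,-\Lambda]$ so that
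$\ell_--\frac12\log\eps$ is such a point.

Since $e^{-2t_1}=\eps e^{-2\ell_1}$, we deduce from \eqref{eps1} that
\[
 \frac1\eps\Bigl(A\eps_1-\frac p2H'(t_1)\Bigr)
 \begin{cases}
  \ge c'e^{\Lambda/\nu}-Ce^{-2\Lambda}&\text{if }\ell_1=\Lambda,\\
  \le Ce^{-\Lambda/\nu}-c'e^{2\Lambda}&\text{if }\ell_1=\ell_-,
 \end{cases}
\]
with $c',C>0$ independent of $\Lambda$. We fix $\Lambda$ so that the first bound
is positive and the second is negative. By lemma~\ref{lemMult}, for large $k$
and every $j$, we have $c_j>0$ if $\ell_j$ is at the upper end of its interval
and $c_j<0$ if it is at the lower end. Proposition~\ref{propFix}(iv) then forces
$\mathbf c=0$.

Therefore $u_{m,k+n_0}=u$ solves \eqref{Ps}. We have
$\|u\|_{L^\infty}\le CY(0)\le C\lambda_1^{-N/2}\to0$. By
proposition~\ref{propFix}(ii) and dominated convergence,
$|u|-\sum_jU_{\lambda_j}\to0$ in $L^2(\R^N)$ and
\[
 \mathcal A(u)=\frac{\alpha\,|\Sph^{N-1}|}{2(N+\alpha)}\int_\R\psi f
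 \to m\mathcal A_\infty .
\]
The scales are $\lambda_j\asymp\eps^{-1/2-(j-1)/\beta}$, and the nodes are
located by lemma~\ref{lemNodes}.
\end{proof}

\section{Optimality of the constant: proof of theorem \ref{thSharp}}

In this section $V$ satisfies the assumptions of theorem~\ref{thSharp} and
functions need not be radial. We start with a Liouville property, proved by an
adaptation of Kato's method for the absence of positive eigenvalues \cite{Kato}.

\begin{lemma}\label{lemLiouville}
Let $c\ge0$ and $0<\gamma<\frac{2-p}{12}$. If $w\in H^1_{\rm loc}(\R^N)$ solves
$-\Delta w+Vw=c|w|^{p-2}w$ and
$\int_{B_\rho}|\nabla w|^2+\rho^{-2}w^2\le C\rho^\gamma$ for all $\rho\ge1$,
then $w=0$.
\end{lemma}

\begin{proof}
By elliptic estimates, $w\in C^1\cap W^{2,2}_{\rm loc}$ has at most polynomial
growth. If $c=0$, then $w$ decays exponentially, so $w=0$ by the assumption on
$V$. Otherwise we may take $c=1$. For $l>1$, the function $(|w|-l)_+$ is, near
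infinity, a subsolution of $-\Delta+\eta$ for some $\eta>0$, so it tends to
zero. Thus $\limsup_{|x|\to\infty}|w|\le1$, and $w^2\le C|w|^p$. We test the
equation against $w$ times a cut-off, and we use
$|V|w^2\le\frac12|w|^p+C|w|^{2N/(N-2)}$ and Sobolev's inequality. Since
$N/(N-2)\le3$, we get
\begin{equation}\label{growth}
 \int_{B_\rho}|\nabla w|^2+|w|^p\le C\rho^{3\gamma}.
\end{equation}

For $\tau>0$ let $v=r^\tau w$. With $t=\log r$ and $\Sph=\Sph^{N-1}$, define
\[
 H_\tau(t)=\int_\Sph\frac{v_t^2+\tau(\tau-N+2)v^2-|\nabla_\Sph v|^2}2
 +r^{2+2\tau}\Bigl(\frac{|w|^p}p-\frac{Vw^2}2\Bigr).
\]
The equation gives
\[
 H_\tau'=\int_\Sph(2\tau-N+2)v_t^2+r^{2+2\tau}
 \Bigl(\frac{2+\tau(2-p)}p|w|^p-\Bigl(V+\frac{x\cdot\nabla V}2\Bigr)w^2\Bigr).
\]
Suppose that $w\not\equiv0$ on some sphere $r=r_0>0$. If $\tau$ is large enough,
then $H_\tau-\frac r2\int_\Sph v^2$ is positive at $r_0$ and nondecreasing for
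$r\ge r_0$. Fix such a $\tau$, larger than
$\tau_0=\frac{N-2}2+\frac{2-p}8$. We have
\[
 r^{-2\tau}H_\tau-r^{-2\tau_0}H_{\tau_0}
 =(\tau-\tau_0)\int_\Sph ww_t+C_\tau\int_\Sph w^2 .
\]
By \eqref{growth}, there are arbitrarily large radii at which
$\int_\Sph ww_t\le0$. At such a radius, $H_{\tau_0}>0$ as soon as $r>2C_\tau$.

For large $r$ we have $(V+\frac12x\cdot\nabla V)w^2\le(1+o(1))|w|^p$ by
\eqref{Vsub}. As $\tau_0<N-2$, it follows that for large $r$
\[
 H_{\tau_0}'\ge\frac{2-p}2\int_\Sph\frac{(r^{\tau_0}w)_t^2}2
 +\frac{r^{2+2\tau_0}|w|^p}p\ge\frac{2-p}2H_{\tau_0}.
\]
Hence $H_{\tau_0}\ge c'r^{(2-p)/2}$ for large $r$, with $c'>0$. But
$H_{\tau_0}\le Cr^{N+(2-p)/4}\int_\Sph|\nabla w|^2+|w|^p$. So the left-hand side
of \eqref{growth} grows at least like $\rho^{(2-p)/4}$, a contradiction.
\end{proof}

We also need a weighted form of \eqref{mustar}. Let
$\chi(\rho)=\min\{\rho,1/\rho\}^\gamma$ for $\rho>0$.

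\begin{lemma}\label{lemHardy}
Let $0<\mu<\mu_*$. If $\gamma>0$ is small enough, then every
$w=U_\lambda(\cdot-x_0)$ satisfies
\[
 \int_{\R^N}\chi(|x|)^2\Bigl(|\nabla w|^2-\mu\frac{w^2}{|x|^2}\Bigr)\ge0 .
\]
\end{lemma}

\begin{proof}
We have $\chi(\rho)\chi(\rho')\le\chi(\rho\rho')\le\chi(\rho)/\chi(\rho')$. By
scaling, it suffices to show that
\[
 \int\chi^2|\nabla w|^2\ge\mu\int\frac{w^2}{\chi^2|x|^2}
 \qquad\text{when }|x_0|+\lambda=1 .
\]
Uniformly for $\gamma\le\frac14$, the left-hand side tends to infinity as
$\lambda\to0$, while the right-hand side stays bounded. On the remaining compact
set of parameters, the inequality is strict for $\gamma=0$, by \eqref{mustar}
and rearrangement. It therefore persists for small $\gamma$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thSharp}]
Suppose that $u_n\in H^1(\R^N)$ are nontrivial solutions and
$\|u_n\|_{L^\infty}\to0$. Being bounded, they belong to $W^{2,2}_{\rm loc}$. As
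$V$ and $x\cdot\nabla V$ are bounded, they satisfy the Poho\v zaev identity
\cite[proposition 11]{MVS}
\[
 \int_{\R^N}|\nabla u_n|^2=\frac12\int_{\R^N}(x\cdot\nabla V)\,u_n^2 .
\]
Let $\jx=\max\{1,|x|\}$. By \eqref{Vsub} there are $\eta>0$, $\mu\in(0,\mu_*)$
and a bounded function $Q\ge0$, equal to $\mu/|x|^2$ for large $|x|$, such that
$Q\ge(1+2\eta)\frac12x\cdot\nabla V+2\eta\jx^{-2}$. Then
\[
 \int Qu_n^2-|\nabla u_n|^2\ge2\eta\int|\nabla u_n|^2+\frac{u_n^2}{\jx^2}.
\]

We first select a scale. Fix $\gamma$ as in lemmas \ref{lemLiouville} and
\ref{lemHardy}, and let $\chi_R=\chi(\jx/R)$. Since
$\int_0^\infty\chi_R\dif R/R=2/\gamma$ and
$\int_0^\infty\chi_R^2\dif R/R=1/\gamma$, there is $R_n>0$ such that
\begin{equation}\label{select}
 \int\chi_{R_n}^2\bigl(Qu_n^2-|\nabla u_n|^2\bigr)
 \ge\eta\int\chi_{R_n}\Bigl(|\nabla u_n|^2+\frac{u_n^2}{\jx^2}\Bigr).
\end{equation}
As $\chi_R=R^\gamma\chi_1$ for $R<1$, we may take $R_n\ge1$. Write the integral
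on the right as $A_n^2R_n^{N-2}$, and let $w_n=u_n(R_n\cdot)/A_n$.

Along a subsequence, $R_n\to R_\infty\in[1,\infty]$ and $w_n\to w$ weakly in
$H^1_{\rm loc}(\R^N\setminus\{0\})$, and in $H^1_{\rm loc}(\R^N)$ if
$R_\infty<\infty$. The convergence is strong in $L^2_{\rm loc}(\R^N)$, because
$\int_{B_\rho}w_n^2\le\rho^{2-\gamma}$ for $1/R_n\le\rho\le1$. The extra factor
$\chi_{R_n}$ on the left of \eqref{select} makes the tails of the term containing
$Q$ uniformly small. This term therefore passes to the limit, and $w\ne0$. In
particular $A_n\to0$. If $R_\infty=\infty$, then
\begin{equation}\label{limit}
 \int\chi(|x|)\frac{w^2}{|x|^2}\le1,\qquad
 \int\chi(|x|)^2\Bigl(\mu\frac{w^2}{|x|^2}-|\nabla w|^2\Bigr)\ge\eta .
\end{equation}

Next we pass to the limit in the equation
\[
 -R_n^{-2}\Delta w_n+V(R_nx)w_n=\Phi_n|w_n|^{p-2}w_n,
\]
where $\Phi_n=\kappa_nI_\alpha*|w_n|^p$ and $\kappa_n=A_n^{2p-2}R_n^\alpha$. Let
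\[
 M_n=1+\kappa_n\int_{\R^N}|w_n|^p(1+|x|)^{\alpha-N}.
\]
Since $w\ne0$, the quotient $\kappa_n/M_n$ is bounded. By the
Hardy--Littlewood--Sobolev inequality, $I_\alpha*(1_{B_\rho}|w_n|^p)$ converges
in $L^{q+1}(\R^N)$. The contribution of $\R^N\setminus B_\rho$ to $\Phi_n/M_n$
is, on a fixed ball, a bounded constant up to an error $O(1/\rho)$. Hence a
subsequence of $\Phi_n/M_n$ converges in $L^{q+1}_{\rm loc}$. As
$\frac1{q+1}+\frac{p-1}2=\frac12$, its product with $|w_n|^{p-2}w_n$ converges
in $L^2_{\rm loc}$.

We have $\Phi_n\ge C_{N,\alpha}(M_n-1)(1+|x|)^{\alpha-N}$. If $M_n\to\infty$,
dividing the equation by $M_n$ would thus give $w=0$. So $M_n$ is bounded, and
the preceding argument shows that, along a subsequence,
\[
 \Phi_n\to\Phi=\kappa I_\alpha*|w|^p+c\quad\text{in }L^{q+1}_{\rm loc},
\]
where $c\ge0$ and $\kappa=\lim\kappa_n$, the first term being absent if
$\kappa=0$.

If $R_\infty<\infty$, then $\kappa=0$, and the function $w(\cdot/R_\infty)$
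contradicts lemma~\ref{lemLiouville}.

If $R_\infty=\infty$, then $w=\Phi|w|^{p-2}w$. Thus $\Phi\not\equiv0$, and so
$\Phi$ is locally bounded away from zero. At almost every point, either $w=0$ or
$|w|=\Phi^{1/(2-p)}$. The sign of $w$ is then locally a Lipschitz function of
$w$, so it belongs to $H^1_{\rm loc}(\R^N\setminus\{0\})$ and is constant.
Therefore $|w|=\Phi^{1/(2-p)}$ almost everywhere, and the first inequality in
\eqref{limit} forces $c=0$. So $\Phi=\kappa I_\alpha*\Phi^q$ with $\kappa>0$. By
the theorem of Chen, Li and Ou \cite{CLO} and of Li \cite{Li}, every positive
solution of this equation in $L^{2N/(N-\alpha)}_{\rm loc}(\R^N)$ is a multiple
of $(\lambda^2+|x-x_0|^2)^{-(N-\alpha)/2}$ for some $\lambda>0$ and
$x_0\in\R^N$. Consequently $w$ is a multiple of $U_\lambda(\cdot-x_0)$, and the
second inequality in \eqref{limit} contradicts lemma~\ref{lemHardy}.
\end{proof}

\end{document}
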